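\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathsf U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\sgn}{sign}
\allowdisplaybreaks

\begin{document}

\title[Reductions and leaves of the affine algebra of bilinear forms]
{Poisson reductions, leaves and central elements of the affine algebra of bilinear forms}
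\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine the Poisson reductions of the Chekhov--Mazzocco affine algebra of bilinear forms, allowing any invertible zero level. We prove that an irreducible reduction either is defined by a Bruhat cell and by relations among explicit central elements, or is contained, up to a scalar factor, in a $k$-level reduction. We then classify all Poisson leaves of all $k$-level reductions. We give their invariants, decide which values of the invariants occur, and compute the number and the dimension of the leaves for each value. No genericity is assumed. The generic case gives the whole field of central elements for a block-upper-triangular zero level with blocks of arbitrary sizes, for the affine algebra and at every finite level.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we deal with formal families of bilinear forms on $\C^N$, $N\ge2$,
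$$
\G(z)=\A+G^{(1)}z+G^{(2)}z^2+\cdots,\qquad \A\in GL_N(\C).
$$
The matrix $\A=(a_{i,j})$ is called the \emph{zero level}. We use the following:

\begin{df}
Let $\X=GL_N(\C[[z]])$ be the set of these series and $\R$ its coordinate ring, generated by the entries of all the coefficients and by $(\det\A)^{-1}$. We write $\det\G(z)=\sum_r c_rz^r$ and $X^*(z)=X(z^{-1})^T$. For $k\ge1$ let $\widehat\Pi_k$ be the space of matrix Laurent polynomials with $P=z^kP^*$, and let $\Pi_k\subset\widehat\Pi_k$ be the finite-dimensional subspace of polynomials. Its elements are called \emph{palindromic}. The \emph{$k$-level reduction} is $\X_k=\X\cap\Pi_k$.
\end{df}

Chekhov and Mazzocco \cite{CM0,CM} showed that the following formula defines a Poisson bracket on $\R$ (their spectral parameters are $\lambda=1/z$ and $\mu=1/\zeta$):
\begin{equation}\label{bracket}
\begin{split}
\{\G_{i,j}(z),\G_{k,l}(\zeta)\}={}&(s_{ik}-\alpha)\G_{k,j}(z)\G_{i,l}(\zeta)+(s_{jl}+\alpha)\G_{k,j}(\zeta)\G_{i,l}(z)\\
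&+(s_{jk}+\beta)\G_{i,k}(z)\G_{j,l}(\zeta)+(s_{il}-\beta)\G_{l,j}(z)\G_{k,i}(\zeta),
\end{split}
\end{equation}
where $s_{ij}=\sgn(i-j)$, $\alpha=\frac{\zeta+z}{\zeta-z}$ and $\beta=\frac{1+z\zeta}{1-z\zeta}$. The bracket restricts to each $\X_k$. It also restricts to the series whose zero level is block-upper-triangular (b.u.t.) with diagonal blocks of determinant one. Blocks of size one and two give the semiclassical limits of the twisted $q$-Yangians of \cite{MRS}. At level one, blocks of size one give the Dubrovin--Ugaglia bracket studied by Bondal \cite{Bondal}.

The theorem on central elements in \cite[\S3.3]{CM} concerns the b.u.t.\ case, under the assumption that the bottom-left minors $M^{(I)}_j$ of the diagonal blocks do not vanish. It states that the $c_r$ and the ratios
\begin{equation}\label{bj}
b^{(I)}_j=M^{(I)}_{m_I-j}/M^{(I)}_j,
\end{equation}
where $m_I$ is the size of the $I$th block, provide a complete set of algebraically independent central elements. It also gives the largest dimension of a leaf at level one. The proof there treats centrality and independence, while the rank estimate needed for completeness is outlined for the unrestricted algebra of level one. Our aim is to replace this generic statement by a classification that holds at every point and at every level.

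By a \emph{Poisson reduction} we mean the zero set in $\X$ of a prime Poisson ideal of $\R$. It determines the ideal, as the Nullstellensatz holds for countably generated $\C$-algebras. Multiplication by a scalar series $f\in1+z\C[[z]]$ is a Poisson automorphism. We say that $\G$ has \emph{finite level} if $\G\in f\X_k$ for some such $f$ and some $k$, and \emph{infinite level} otherwise. The Bruhat decomposition attaches to $\A$ a permutation $w$ and one nonzero number $\kappa_\gamma$ for each cycle $\gamma$ of $w$; these numbers generalise (\ref{bj}).

In Theorem \ref{th:red} we prove that there are only two kinds of Poisson reductions. Those of the first kind are obtained by fixing $w$, imposing relations on the $\kappa_\gamma$ and the $c_r$, and taking the closure. Their central elements are exactly the rational functions of the $\kappa_\gamma$ and the $c_r$. Those of the second kind are contained in $\bigcup_f f\X_k$ for a single $k$. Thus the truncations found in \cite{CM} are in essence the only possible ones.

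In Theorem \ref{th:leaves} we classify the leaves of $\X_k$. Their invariants are $w$, $\kappa$, the determinant, the Smith normal form, and at most two generalised Pfaffians located at $z=\pm1$. Apart from an explicit list of special cases, every admissible choice of the invariants gives \emph{exactly one} leaf. In the special cases the number of leaves is zero or a power of two, and we compute it. The dimension of every leaf is given by formula (\ref{dim}). Taking the invariants to be generic, we obtain in Theorem \ref{th:centre} generators of the fields of central elements of all the b.u.t.\ algebras of \cite{CM}.

Let us indicate the closest earlier work. At level one, congruence is a twisted conjugation, and for twisted conjugacy classes Lu \cite{Lu} described the torus orbits of leaves and the rank of the bracket. Obtaining leaves as components of intersections of two families of orbits is a standard principle \cite{LY}, and powers of two occur as numbers of components in \cite{KZ}. Shapiro \cite{Sh} showed that the Smith form classifies the leaves of monic matrix polynomials for the rational untwisted bracket. Rational twisted analogues of our varieties are studied in \cite{LWW}. The nearest relative of Theorem \ref{th:red} that we know is the theorem of Biswal and Sierra \cite{BS} that proper quotients of the \emph{linear} Poisson algebra of a loop algebra have polynomial growth; our proof is different. The ordinary Pfaffian is a known central element at level one \cite{MR}, and it was recently quantised together with the ratios (\ref{bj}) in \cite{BCT}. We treat only the classical algebra.

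\section{Poisson reductions of the algebra (\ref{bracket})}

\begin{df}\label{bruhat}
Let $\U$ be the group of upper unitriangular matrices. Each $\A\in GL_N$ lies in $\U\dot w\U$ for a unique monomial matrix $\dot w=\sum_j n_jE_{w(j),j}$, $w\in S_N$. For a cycle $\gamma$ of $w$, fixed points included, put $\kappa_\gamma=\prod_{j\in\gamma}n_j$. Then $\det\A=\sgn(w)\prod_\gamma\kappa_\gamma$. We denote the number of cycles by $\cyc(w)$ and the number of inversions by $\ell(w)$.
\end{df}

The matrices with given $(w,\kappa)$ form one orbit $\mathcal O_{w,\kappa}$ of the group $\mathsf D$ of pairs $(b_1,b_2)$ of invertible upper-triangular matrices with equal diagonals, acting by $\A\mapsto b_1\A b_2^{-1}$. We have
\begin{equation}\label{codim}
\operatorname{codim}\mathcal O_{w,\kappa}=\tbinom N2-\ell(w)+\cyc(w).
\end{equation}
The tangent space $\mathfrak t_\A$ of the orbit consists of the matrices $U\A-\A V$ with $U,V$ upper-triangular with equal diagonals.

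\subsection{Hamiltonian vectors}
In this subsection $\G\in GL_N(F[[z]])$ for any field $F\supset\C$. A matrix Laurent series $\xi$ defines the covector that sends a tangent vector $\delta\in\Mat_N(F[[z]])$ to the constant term of $\tr(\xi\delta)$. The differentials of elements of $\R$ are of this form. Let $\delta_\xi$ be one half of the Hamiltonian vector of $\xi$, and let $\mathcal H$ be the space of all $\delta_\xi$.

For $Y=\sum Y_pz^p$ put
$$
\pi(Y)=\sum_{p<0}Y_pz^p+(\text{strictly lower-triangular part of }Y_0)+\tfrac12\operatorname{diag}Y_0 .
$$
Note that $\pi(X)+\pi(X^*)^*=X$ for a Laurent polynomial $X$. Finally, let
$$
\mathcal S=\{X\G+\G X^*:\ X\in\Mat_N(F[z^{\pm1}])\},\qquad
\mathcal W=\{\delta\in\Mat_N(F[[z]]):\ \delta(0)\in\mathfrak t_\A\}.
$$
The first formula below is the affine version of the anchor map of \cite{Bondal,CM}.

\begin{lm}\label{lm:ham}
\begin{enumerate}
\item[(i)] $\delta_\xi=X_\xi\G+\G X_\xi^*$, where $X_\xi=\pi(\xi\G)^*-\pi(\G\xi)$.
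\item[(ii)] $\mathcal H=\mathcal S\cap\mathcal W$.
\item[(iii)] If $X_\xi=0$, then the covector $\xi$ vanishes on $\mathcal W$.
\item[(iv)] If $\delta$ is a matrix Laurent series and $X=\pi(\delta\G^{-1})$, then $\delta-X\G-\G X^*\in\mathcal W$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) In (\ref{bracket}) expand $\alpha=1+2\sum_{p>0}(z/\zeta)^p$ and $\beta=1+2\sum_{p>0}(z\zeta)^p$. Multiply by $\frac12\xi_{j,i}(z)$, sum over $i,j$, and take the constant term in $z$. As matrices in $(k,l)$ depending on $\zeta$, the four terms become
$$
-\pi(\G\xi)\G,\qquad \G\pi(\xi\G),\qquad \pi(\xi\G)^*\G,\qquad -\G\pi(\G\xi)^* .
$$

(ii) We can rewrite (i) as
\begin{equation}\label{UV}
\delta_\xi=U\G-\G V,\qquad U=(1-\pi)(\G\xi)+\pi(\xi\G)^*,\quad V=(1-\pi)(\xi\G)+\pi(\G\xi)^* .
\end{equation}
Here $U,V$ are power series whose constant terms are upper-triangular with equal diagonals, so $\delta_\xi\in\mathcal W$. Conversely, every element of $\mathcal W$ is $U\G-\G V$ for a pair of series with these properties. If it also equals $X\G+\G X^*$, put $\xi=\G^{-1}(U-X)=(X^*+V)\G^{-1}$. Then $X_\xi=\pi(X^*)^*+\pi(V)^*-\pi(U)+\pi(X)=X$.

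(iii) The polar part of $X_\xi$ is that of $-\G\xi$, so $\xi$ has no pole. The constant term of $X_\xi$ then shows that $\A\xi(0)$ and $\xi(0)\A$ are upper-triangular with equal diagonals. Hence $\xi(0)$ annihilates $\mathfrak t_\A$.

(iv) The difference is $U\G-\G V$ with $U=(1-\pi)(\delta\G^{-1})$ and $V=X^*$.
\end{proof}

We record four consequences.
\begin{itemize}
\item The differential of the $p$th coefficient of $\log\det\G$ is $\xi=z^{-p}\G^{-1}$, and $X_\xi=z^p-z^{-p}$. Hence the $c_r$ are central.
\item If $\G\in\X_k$, then $\mathcal S\subset\widehat\Pi_k$ and $\mathcal H\subset\Pi_k$. Hence $\X_k$ is a Poisson submanifold.
\item By (\ref{UV}), Hamiltonian flows keep $\A$ in its orbit $\mathcal O_{w,\kappa}$.
\item For constant $\xi$,
\begin{equation}\label{const}
(\xi\A)^T=-\A\xi\quad\Longrightarrow\quad X_\xi=-\A\xi .
\end{equation}
\end{itemize}

\subsection{The two kinds of reductions}
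Let $\X^w\subset\X$ be the locally closed set on which the permutation of $\A$ is $w$, and put $Z_w=\C[\kappa_\gamma^{\pm1},c_1,c_2,\dots]$. Writing $\G=\A\exp(\sum_{p>0}L_pz^p)$ we see that
\begin{equation}\label{product}
\C[\X^w]=Z_w[x_1^{\pm1},\dots,x_{N-\cyc(w)}^{\pm1},y_1,y_2,\dots].
\end{equation}
The $x_i$ are the $n_j$ with one omitted from each cycle. The $y_i$ are the unipotent coordinates of the Bruhat cell and the coordinates of the traceless parts of the $L_p$. For a prime ideal $\mathfrak p\subset Z_w$ let $I(w,\mathfrak p)$ be the preimage in $\R$ of $\mathfrak p\,\C[\X^w]$.

\begin{theorem}\label{th:red}
\begin{enumerate}
\item[(a)] The $I(w,\mathfrak p)$ are pairwise distinct prime Poisson ideals. The field of central elements of $\Frac(\R/I(w,\mathfrak p))$ is $\Frac(Z_w/\mathfrak p)$.
\item[(b)] For every other prime Poisson ideal there is a $k$ such that each point of its zero set has the form $fP$ with $f\in1+z\C[[z]]$ and $P\in\X_k$.
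\end{enumerate}
\end{theorem}

\begin{proof}
The ideals $I(w,\mathfrak p)$ are prime and distinct by (\ref{product}). They are Poisson because, as we have just seen, Hamiltonian vector fields induce $Z_w$-linear derivations of $\C[\X^w]$.

Now let $I$ be any prime Poisson ideal, let $F=\Frac(\R/I)$, and let $\G\in GL_N(F[[z]])$ be the generic point of its zero set. Consider
$$
\mathfrak s=\{X\in\Mat_N(F[z^{\pm1}]):\ X\G+\G X^*=0\}.
$$
Let $\mathfrak l$ consist of zero and the lowest coefficients of the nonzero elements of $\mathfrak s$. Since $\mathfrak s$ is a module over $F[z+z^{-1}]$, the set $\mathfrak l$ is an $F$-subspace. It contains the unit matrix because $z^{-1}-z\in\mathfrak s$.

We claim that $\mathfrak l$ is a Lie ideal of $\mathfrak{gl}_N(F)$. Take $C\in\Mat_N(F)$ and $\xi=z^{-1}\G^{-1}C$, so that $X_\xi=-Cz^{-1}+O(1)$. As $I$ is Poisson, an $F$-linear combination $D$ of Hamiltonian derivations of $F$ satisfies $D\G=X_\xi\G+\G X_\xi^*$ coefficientwise. Applying $D$ to the equation $X\G+\G X^*=0$, and using this equation again, gives
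$$
DX+[X,X_\xi]\in\mathfrak s\qquad\text{for all }X\in\mathfrak s .
$$
If $X=C_0z^p+O(z^{p+1})$, this element is $-[C_0,C]z^{p-1}+O(z^p)$. The claim follows, and so $\mathfrak l$ is either $\mathfrak{gl}_N(F)$ or the space of scalars.

\emph{Case 1: $\mathfrak l=\mathfrak{gl}_N(F)$.} Then $\mathfrak s$ spans $\Mat_N(F((z)))$ over $F((z))$. Consider the linear system
$$
XQ+QX^*=0\qquad\text{for all }X\in\mathfrak s .
$$
For a solution $Q$ over $F((z))$, the matrix $Q\G^{-1}$ commutes with $\mathfrak s$. So the solutions are the scalar multiples of $\G$. The system is defined over $F(z)$ and therefore has a nonzero Laurent polynomial solution $Q$. Then $Q^*$ is a solution too, and one of $Q+Q^*$ and $(z-z^{-1})(Q-Q^*)$ is a nonzero solution fixed by $*$. After multiplication by a power of $z$ we obtain, for some $k$, a nonzero element of $\Pi_k\otimes F$ proportional to $\G$.

Proportionality of $P\in\Pi_k$ to $\G$ is a homogeneous linear system in finitely many unknowns with coefficients in $\R$. Its maximal minors lie in $I$, so it has a nonzero solution $P$ at each point of the zero set of $I$. If $P$ vanishes to order $j$ at $z=0$, we replace it by $z^{-j}(1+z)^{2j}P\in\Pi_k$. After rescaling we have $P(0)=\A$. This is the conclusion of (b).

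\emph{Case 2: $\mathfrak l$ consists of scalars.} Let $X\in\mathfrak s$. By subtracting multiples of the elements $z^{-p}-z^p$ we can remove the pole of $X$. Then $X^*=-\G^{-1}X\G$ has no pole either. So $X$ is constant, hence scalar, hence zero. Thus $\mathfrak s$ is spanned by the $z^p-z^{-p}$. By Lemma \ref{lm:ham}(i),(iii), a covector with $\delta_\xi=0$ is then the sum of a combination of the $dc_r$ and a covector vanishing on $\mathcal W$. If $w$ is the permutation of the generic point, such a covector annihilates all the vectors $\partial/\partial x_i$ and $\partial/\partial y_i$ of (\ref{product}).

This applies to $d\varphi$ for every $\varphi$ in the local ring $\R_I$ whose image in $F$ is central. Taking first $\varphi\in I\R_I$, we see that the prime ideal of $\C[\X^w]$ corresponding to $I$ is stable under all $\partial/\partial x_i$ and $\partial/\partial y_i$. The coefficients of a polynomial lie in the ideal generated by the polynomial and its iterated derivatives. So this prime ideal is generated by its intersection $\mathfrak p$ with $Z_w$, and $I=I(w,\mathfrak p)$. Taking next an arbitrary $\varphi$, we see that a central element of $F=\Frac(Z_w/\mathfrak p)(x,y)$ does not depend on $x$ and $y$.

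It remains to check that each $I(w,\mathfrak p)$ falls under Case 2. Take a point $\G\in\X^w$ of its zero set and let $f=(\det\G/\det\A)^{1/N}$. The zero set then contains $f\A(1+(e^z-1)E_{1,2})$, which is not proportional to a polynomial. So Case 1 is excluded.
\end{proof}

\begin{cor}\label{cor:core}
If $\G$ has infinite level and invariants $(w,\kappa)$, then the smallest Poisson reduction containing $\G$ is the closure of
\begin{equation}\label{levelset}
\{\G'\in\X:\ \G'(0)\in\mathcal O_{w,\kappa},\ \det\G'(z)=\det\G(z)\}.
\end{equation}
\end{cor}

\begin{proof}
This closure is a reduction by Theorem \ref{th:red}(a). In characteristic zero, the largest Poisson ideal contained in a prime ideal is prime \cite[\S6]{Go}. So there is a smallest reduction containing $\G$, and by Theorem \ref{th:red}(b) its ideal is some $I(w',\mathfrak p)$. Consider the maps $\G'\mapsto g_1\G'g_2^{-1}$ with $g_1,g_2\in\X$, $(g_1(0),g_2(0))\in\mathsf D$ and $\det g_1=\det g_2$. They preserve $\X^{w'}$ and fix $Z_{w'}$, so they preserve $I(w',\mathfrak p)$. They also act transitively on (\ref{levelset}).
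\end{proof}

\begin{remark}
It is asked in \cite[\S2.1]{CM} whether the bracket on symmetric matrices has an affine extension. For $N\ge3$, reductions of (\ref{bracket}) give only the trivial one. Indeed, if $\A=\A^T$ on a reduction, then $\delta_\xi=0$ there for all constant skew-symmetric $\xi$. By (\ref{const}), each $G^{(p)}$ is invariant under the orthogonal Lie algebra of $\A$, and so $\G=f(z)\A$.
\end{remark}

\section{Palindromic bilinear forms}

In this section we fix $k\ge1$ and study the congruence invariants of a form $\G\in\X_k$.

\subsection{Local invariants}
For $x\in\C^*$ let $e_1(x)\le\dots\le e_N(x)$ be the orders of vanishing at $x$ of the invariant factors in the Smith form of $\G$. We call them the \emph{exponents}. For $\eps=\pm1$, an integer $j$ is \emph{skew at $\eps$} if $\eps^k(-1)^j=-1$. We let $\nu_\eps$ be the number of indices $i$ for which $e_i(\eps)$ is skew at $\eps$.

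Near $\eps$ put $z=\eps e^t$ and $H=e^{-kt/2}\G$. Then $t^*=-t$ and $H^*=\eps^kH$.

\begin{lm}\label{lm:normal}
There is $g\in GL_N(\C[[t]])$ such that
$$
gHg^*=\mathbb H:=\bigoplus_j t^jH_j ,
$$
where $H_j$ is a direct sum of blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ if $j$ is skew, and a unit matrix otherwise. If $\nu_\eps=N$, then the number $p_\eps(\G):=(\det g|_{t=0})^{-1}$ is independent of $g$. It depends only on $H$ modulo $t^{e_N(\eps)+1}$.
\end{lm}

\begin{proof}
Let $t^j$ be the lowest power in $H$. Its coefficient is skew-symmetric if $j$ is skew and symmetric otherwise, so a constant congruence makes it $H_j\oplus0$. The corresponding block $t^jK$ of $H$, with $K(0)=H_j$, splits off by taking the Schur complement. The matrix $M=KH_j^{-1}$ satisfies $M(0)=1$ and $MH_j=H_jM^*$. Hence congruence by $M^{-1/2}$ takes $K$ to $H_j$, and we continue by induction. The size of $H_j$ is the multiplicity of the exponent $j$.

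Suppose that $a\mathbb Ha^*\equiv\mathbb H$ modulo $t^{e_N(\eps)+1}$, with $a\in GL_N(\C[[t]])$. From $a\mathbb H\equiv\mathbb H(a^*)^{-1}$ we see that the block $a_{ij}$ is divisible by $t^{i-j}$ for $i>j$. So $a(0)$ is block-triangular. The coefficient of $t^i$ in the $i$th diagonal block of $a\mathbb Ha^*$ gives $a_{ii}(0)H_ia_{ii}(0)^T=H_i$. If $\nu_\eps=N$, all the $a_{ii}(0)$ are symplectic, and $\det a(0)=1$. This proves both claims about $p_\eps$.
\end{proof}

We call $p_\eps$ the \emph{Pfaffian at $\eps$}; it is defined only when $\nu_\eps=N$. Its square is the lowest coefficient of $\det\G(\eps e^t)$. For $h$ regular and invertible at $\eps$ we have
\begin{equation}\label{pf}
p_\eps(h\G h^*)=\det h(\eps)\;p_\eps(\G).
\end{equation}

\begin{df}\label{type}
The \emph{type} of $\G$ is the triple $\sigma=(d,e,p)$ formed by $d=\det\G$, the exponents, and those Pfaffians that are defined. Let $\X(\sigma)\subset\X_k$ be the set of forms of type $\sigma$. It is stable under congruence by $SL_N(\C)$. An abstract triple $(d,e,p)$ is \emph{admissible} if:
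\begin{enumerate}
\item $d$ is a polynomial of degree $kN$ with $d(0)\ne0$, and for all $x\in\C^*$ the integers $0\le e_1(x)\le\dots\le e_N(x)$ satisfy $\sum_ie_i(x)=\operatorname{ord}_xd$ and $e_i(x)=e_i(1/x)$;
\item every integer that is skew at $\eps$ occurs an even number of times among the $e_i(\eps)$;
\item if $\nu_\eps=N$, then $p_\eps^2$ is the lowest coefficient of $d(\eps e^t)$;
\item if $\nu_1=\nu_{-1}=N$ and $e_1(x)=e_N(x)$ for all $x$, then $p_1/p_{-1}$ has the same value as for $\prod_x(z-x)^{e_1(x)}\Omega$, where $\Omega$ is any invertible skew-symmetric matrix.
\end{enumerate}
\end{df}

The type of any $\G\in\X_k$ is admissible, by Lemma \ref{lm:normal} and because under the hypothesis of (4) the form $\G$ must have the shape displayed there.

For an orbit $\mathbf x=\{x,1/x\}\subset\mathbb P^1$ let $O_{\mathbf x}$ be the product of the completed local rings at its points, and let $K_{\mathbf x}$ be the product of their fraction fields.

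\begin{lm}\label{lm:local}
Let $\G,\G'\in\X(\sigma)$.
\begin{enumerate}
\item[(i)] For each $\mathbf x$, including $\{0,\infty\}$, there is $h_{\mathbf x}\in SL_N(O_{\mathbf x})$ with $\G'=h_{\mathbf x}\G h_{\mathbf x}^*$.
\item[(ii)] $\X(\sigma)$ is locally closed, and its Zariski tangent space at $\G$ is contained in $\mathcal S$.
\item[(iii)] $\X(\sigma)$ is a union of Poisson leaves.
\end{enumerate}
\end{lm}

\begin{proof}
(i) Let $x\ne\pm1,\infty$. At $x$ write $\G=a\Theta b$ and $\G'=a'\Theta b'$, with $\Theta$ the local Smith form and $a,b,a',b'$ invertible. Moving diagonal factors across $\Theta$, we may assume $\det a=\det a'=1$, and then $\det b=\det b'$. Define $h_{\mathbf x}$ by $h_{\mathbf x}=a'a^{-1}$ and $h_{\mathbf x}^*=b^{-1}b'$ at $x$. The required equation holds at $x$, and applying $*$ gives it at $1/x$.

At $\eps$ let $gHg^*=g'H'g'^*=\mathbb H$ and $\theta=\det g'/\det g$, so that $\theta\theta^*=1$. It suffices to find $a$ with $a\mathbb Ha^*=\mathbb H$ and $\det a=\theta$, and to put $h_{\mathbf x}=g'^{-1}ag$. If $\nu_\eps<N$, take the diagonal matrix with $\theta$ in one non-skew position and $1$ elsewhere. If $\nu_\eps=N$, then $\theta|_{t=0}=1$ because the Pfaffians agree, and we take the scalar $a=\theta^{1/N}$.

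(ii) Put $q=(z^2-1)d^2$. By (i) and Lemma \ref{lm:normal}, $\X(\sigma)$ consists of the forms of determinant $d$ whose class modulo $q$ lies in the orbit of $\G$ under the algebraic group $SL_N(\C[z^{\pm1}]/(q))$. So it is locally closed, and a tangent vector differs from an element of $\mathcal S$ by some $\delta\in\widehat\Pi_k$ divisible by $q$. But such a $\delta$ equals $X\G+\G X^*$ for the Laurent polynomial $X=\frac12\delta\G^{-1}$.

(iii) A Hamiltonian trajectory satisfies $\dot\G_\tau=X_\tau\G_\tau+\G_\tau X_\tau^*$. Solving $\dot g_\tau=X_\tau g_\tau$, $g_0=1$, we get $\G_\tau=g_\tau\G_0g_\tau^*$ with $g_\tau$ holomorphic and invertible on $\C^*$. Hence the exponents are preserved. So is $d$, whence $\det g_\tau(\eps)=\pm1$. By continuity the sign is $+$, and (\ref{pf}) applies.
\end{proof}

\subsection{Special types}
For nonempty $\X(\sigma)$ let $\rho(\sigma)$ be the largest rank of $\A+\A^T$ on $\X(\sigma)$. We call $\sigma$ \emph{special} if $\rho(\sigma)\le1$.

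\begin{lm}\label{lm:special}
The special types are exactly the types of those elements of $\X_k$ that have the form
\begin{equation}\label{special}
f(z)\bigl[(1+cz+z^2)\,\Omega+(1-z^2)\,S\bigr].
\end{equation}
Here $f$ is a scalar rational function, $\Omega$ is skew-symmetric, $S$ is symmetric of rank at most one, and $c\in\C$, with $c=\pm2$ if $N\ge3$. For such a type $\rho(\sigma)=\operatorname{rank}S$.
\end{lm}

\begin{proof}
Let $\sigma$ be special and take $\G\in\X(\sigma)$ at which the rank $\rho(\sigma)$ is attained. Write $\A=\Omega+S$ with $\Omega$ skew-symmetric and $S=\eta\eta^T$. Let $0\ne v\in\ker S$. As the rank is maximal, $v^T\dot Sv=0$ for every curve in $\X(\sigma)$ through $\G$. By Lemma \ref{lm:local}(iii) the covector $\xi=vv^T$ annihilates $\mathcal H$, and so $\delta_\xi=0$. By (\ref{const}) this reads
$$
(\Omega v)(\G^Tv)^T+(\G v)(\Omega v)^T=0 .
$$
Since $\Omega v=\A v\ne0$, we get $\G v=-\G^Tv=f_1\Omega v$ for a scalar series $f_1$. By linearity $f_1$ does not depend on $v$. Therefore
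\begin{equation}\label{f1f2}
\G=f_1(z)\Omega+f_2(z)S .
\end{equation}
If $S=0$ this has the form (\ref{special}).

Let $S\ne0$. All nearby points of $\X(\sigma)$, and their images under constant congruences, also have the shape (\ref{f1f2}). For a constant matrix $M=\pm M^T$ put $X=z^{-1}\A M-z\A^TM^T$ and $u=\Omega M\eta$. Multiplying out gives
$$
X\G+\G X^*=\phi_\pm\cdot(u\eta^T\pm\eta u^T),\qquad \phi_\pm=z^{-1}(f_2-f_1)\pm z(f_1+f_2).
$$
This has no pole. By Lemma \ref{lm:ham}(ii),(iv) it is the sum of a Hamiltonian vector and an infinitesimal constant congruence. It is thus tangent to a curve of matrices (\ref{f1f2}). So its symmetric part is $\dot f_2S+f_2\dot S$ and its skew-symmetric part is $\dot f_1\Omega+f_1\dot\Omega$.

For symmetric $M$ we can arrange $u\notin\C\eta$, since $\Omega$ has rank at least two. Then $u\eta^T+\eta u^T\notin\C S$, and $\phi_+$ must be a constant multiple of $f_2$. This means that
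$$
(1-z^2)f_1=(1+cz+z^2)f_2
$$
for a constant $c$.

Let $N\ge3$ and let $M$ be skew-symmetric. Then $M\eta$ runs over $\ker S$, on which $\Omega$ is injective, so again we can arrange $u\notin\C\eta$. The matrix $u\eta^T-\eta u^T$ is not a multiple of $\Omega$, for otherwise $\A$ would have rank at most two. Hence $\phi_-$ is a constant multiple of $f_1$, that is, $(1-z^2)f_2=(1+c'z+z^2)f_1$. The two relations together force $c=-c'=\pm2$.

Conversely, divide (\ref{special}) by the greatest common divisor of its entries, which depends only on the type. Up to a constant we obtain $\Omega$, or $(1\mp z)\Omega+(1\pm z)S$, or, when $N=2$, $c\ne\pm2$ and $S\neq0$, the bracket in (\ref{special}). For any other form of the same type the quotient has the same degree and symmetry. In the first case it is a constant skew-symmetric matrix. In the second it is $(1\mp z)\Omega'+(1\pm z)S'$, and the exponents at $\pm1$ fix the rank of $S'$. In the third it is $(1+z^2)\Omega'+z\Omega''+(1-z^2)S'$. The two Pfaffians give $\Omega'=\Omega$ and $\Omega''=c\Omega$, and then the determinant gives $\det S'=0$.
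\end{proof}

\subsection{Existence and irreducibility}

\begin{theorem}\label{th:type}
For every admissible $\sigma$ the variety $\X(\sigma)$ is nonempty and irreducible.
\end{theorem}

\begin{proof}
\emph{Step 1: an element of $\widehat\Pi_k$ with the given exponents.} At each $x$ distribute the exponents into $[N/2]$ pairs and, for odd $N$, one singleton. Do this in the same way at $x$ and $1/x$, and at $\eps$ pair each skew exponent with an equal one.

Each pair defines polynomials $f$ and $fr$, whose zeros are given by the smaller and the larger exponent respectively. The function $u=z^kf^*/f$ is a monomial $\pm z^j$, and $u(\eps)=-1$ exactly when the pair is skew at $\eps$. The order of $r$ at $\eps$ is even, and it is zero if the pair is skew there. Choose a polynomial $h$ such that $hh^*$ has the same zeros as $r$ on $\C^*$ and $h,h^*$ have no common zero other than $\pm1$. The block
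$$
f\begin{pmatrix}1+u&h\\ uh^*&0\end{pmatrix}
$$
is fixed by $P\mapsto z^kP^*$. It has the required exponents, because $1+u$, $h$ and $h^*$ have no common zero in $\C^*$. The singleton is skew at neither point, so for it $u=z^{2j}$, and we take the block $z^jf$.

Let $P\in\widehat\Pi_k$ be the direct sum of these blocks. Then $\det P$ is a monomial times $d$. The monomial is constant because $\det P=z^{kN}(\det P)^*$.

\emph{Step 2: removing the pole.} For rational row vectors put $\langle a,b\rangle=aPb^*$. Given a lattice $L_0$ of such vectors over the local ring at $0$, let $L_\infty$ be the set of $b$ for which $\langle L_0,b\rangle$ is regular at $0$. It is a lattice at $\infty$. Let $E$ be the vector bundle on $\mathbb P^1$ given by these two lattices and by the standard lattice over $\C^*$. It has degree zero, since $\det P$ is a unit at $0$. By the Birkhoff--Grothendieck theorem, $E$ is trivial if and only if $m=h^0(E(-1))=h^1(E(-1))$ vanishes. Choose $L_0$ so that $m$ is minimal.

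Suppose that $m>0$. Then there are a section $s$ of $E(-1)$ that is nonzero at $0$ and a map $\psi:E\to\mathcal O(-1)$ that is nonzero at $\infty$. Choose $b\in L_\infty$ such that $\langle s,b\rangle$ is nonzero at $0$ and $\psi(b)$ is nonzero at $\infty$. Replace $L_0$ by $\{a\in L_0:\langle a,b\rangle(0)=0\}$; this enlarges $L_\infty$ by the vector $zb$. Let $E'$ be obtained from $E$ by the change at $0$ alone, and $E''$ by both changes. The section $s$ is lost, so $h^0(E'(-1))=m-1$ and, by Riemann--Roch, $h^1(E'(-1))=m$. By Serre duality $h^1(E'(-1))=\dim\operatorname{Hom}(E',\mathcal O(-1))$, and likewise for $E''$. Since $\psi$ does not extend to $E''$, we get $h^1(E''(-1))<m$. This contradicts minimality.

Hence $E$ is trivial. A basis of its sections gives the rows of a matrix $g\in GL_N(\C[z^{\pm1}])$ for which $gPg^*$ is regular and invertible at $0$. A constant multiple of $gPg^*$ is an element of $\X_k$ with the given $d$ and $e$.

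\emph{Step 3: the Pfaffians.} By (\ref{pf}), a constant congruence of determinant $-1$ changes the signs of all Pfaffians. This suffices if at most one Pfaffian is defined, and also in case (4) of Notation \ref{type}. In the remaining case, Lemma \ref{lm:special} shows that the type found in Step 2 contains a form whose zero level is not skew-symmetric. After a congruence by $SL_N(\C)$ we have $a_{1,1}\neq0$ and $a_{i,1}=0$ for $i>1$. Congruence by $\operatorname{diag}(z,1,\dots,1)$ then gives an element of $\X_k$ with the same $d$, $e$ and $p_1$, and with the opposite $p_{-1}$.

\emph{Step 4: irreducibility.} Let $\G,\G'\in\X(\sigma)$. After division by $(1+z)^k$ they are Hermitian forms for the quadratic extension $\C(z)/\C(z+z^{-1})$, and so can be diagonalised. Every element of the smaller field is a norm, because $z+z^{-1}-x-x^{-1}=-x^{-1}(z-x)(z^{-1}-x)$. Hence both Hermitian forms are congruent to the unit matrix. Correcting the determinant as in Lemma \ref{lm:local}(i), we find $h\in SL_N(\C(z))$ with $\G'=h\G h^*$.

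Let $\Sigma$ be a finite set of orbits containing $\{0,\infty\}$ and the poles of $h$. For $\mathbf x\in\Sigma$, the matrix $u_{\mathbf x}=h_{\mathbf x}^{-1}h$ belongs to
$$
\{u\in SL_N(K_{\mathbf x}):\ u\G u^*=\G\}.
$$
If $x\ne\pm1$, this group is $SL_N(\C((t)))$, which is generated by elementary matrices. If $x=\pm1$, it is the special unitary group of the unit form, which is isotropic because $*$ fixes $\sqrt{-1}$. The special unitary group of an isotropic nondegenerate Hermitian form over an infinite field is generated by unitary transvections \cite[Ch.~II]{Di}. In either case write $u_{\mathbf x}$ as a product of generators and multiply their parameters by $\tau\in\C$. We get a path $u_{\mathbf x}(\tau)$ in the group, polynomial in $\tau$, from $1$ at $\tau=0$ to $u_{\mathbf x}$ at $\tau=1$.

Let $E_\tau$ be the bundle of row vectors with lattices $O_{\mathbf x}^Nu_{\mathbf x}(\tau)$ at $\Sigma$ and the standard lattice elsewhere. It has degree zero. The bundles $E_0$ and $E_1$ are trivial, with bases the rows of the unit matrix and of $h$. The poles of sections are bounded uniformly in $\tau$. Thus $H^0(E_\tau)$ and $H^0(E_\tau(-1))$ are kernels of finite matrices that are polynomial in $\tau$. It follows that $E_\tau$ is trivial for $\tau$ in a Zariski open set $\mathcal U\subset\C$ containing $0$ and $1$. The spaces $H^0(E_\tau)$ form an algebraic vector bundle over $\mathcal U$, which is trivial since $\C[\mathcal U]$ is a principal ideal domain.

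Let the rows of $g_\tau$ be a basis of this bundle. The function $\det g_\tau$ has no zeros or poles in $z$, so we can normalise it to $1$. At $\mathbf x\in\Sigma$ we have $g_\tau\in SL_N(O_{\mathbf x})u_{\mathbf x}(\tau)$, and elsewhere $g_\tau\in SL_N(O_{\mathbf x})$. So $g_\tau\G g_\tau^*$ is congruent to $\G$ under $SL_N(O_{\mathbf x})$ for every $\mathbf x$, and therefore lies in $\X(\sigma)$. The image of
$$
SL_N(\C)\times\mathcal U\to\X(\sigma),\qquad (a,\tau)\mapsto ag_\tau\G g_\tau^*a^T,
$$
is irreducible and contains $\G$ and $\G'$. As these two points were arbitrary, $\X(\sigma)$ is irreducible.
\end{proof}

\begin{remark}
The restrictions on the exponents are due to Mackey, Mackey, Mehl and Mehrmann \cite{MMMM}. Realisation theorems for the exponents are proved in \cite{BM} when $1$ and $-1$ are not both eigenvalues, and in \cite{DDMP} for $k=2$. We gave a proof because we need every $k$ and control of the Pfaffians. Step 4 adapts the usual loop group argument for the connectedness of moduli of bundles, cf.\ \cite{He}.
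\end{remark}

\section{Poisson leaves of the $k$-level reductions}

We call $i$ a \emph{break} of $w\in S_N$ if $0<i<N$ and $w$ preserves $\{1,\dots,i\}$. Let $\br(w)$ be the number of breaks. The variety $\X_k$ is the disjoint union of the sets
$$
\mathcal L(\sigma,w,\kappa)=\{\G\in\X(\sigma):\ \A\in\mathcal O_{w,\kappa}\},
$$
where $\sigma=(d,e,p)$ is admissible and $\sgn(w)\prod_\gamma\kappa_\gamma=d(0)$.

\begin{theorem}\label{th:leaves}
For all such $(\sigma,w,\kappa)$, the set $\mathcal L(\sigma,w,\kappa)$ is smooth. Its connected components are Poisson leaves of dimension
\begin{equation}\label{dim}
\ell(w)+N-\cyc(w)+\frac12\sum_{x\in\C^*}\sum_{i<j}\bigl(e_j(x)-e_i(x)\bigr)-\frac{\nu_1+\nu_{-1}}2 .
\end{equation}
If $\sigma$ is not special, then $\mathcal L(\sigma,w,\kappa)$ is nonempty and is a single leaf. If $\sigma$ is special, the number of leaves is
$$
\begin{cases}\rho(\sigma)\,2^{\br(w)-1}&\text{if $N$ is even and $w$ has an odd break,}\\ 2^{\br(w)}&\text{otherwise.}\end{cases}
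$$
\end{theorem}

The count relies on the following lemma. For subsets $R,C\subset\{1,\dots,N\}$ of the same size $i$, $0<i<N$, let $\Delta_{R,C}$ denote the minor with rows $R$ and columns $C$. Put $J=R\cap C$ and $r=i-|J|$.

\begin{lm}\label{lm:minors}
In (i) and (ii), let $\A$ be invertible and not skew-symmetric, and regard $\Delta_{R,C}(g\A g^T)$ as a polynomial in the rows of $g\in\Mat_N(\C)$.
\begin{enumerate}
\item[(i)] $\Delta_{R,R}\ne0$. Each of its irreducible factors involves exactly the rows indexed by $R$, and vanishes when two of them coincide. If $\A+\A^T$ has rank at least two, then $\Delta_{R,R}$ is squarefree.
\item[(ii)] If $r\ge1$, then $\Delta_{R,C}$ is irreducible. It divides neither $\det g$ nor any $\Delta_{R',R'}$.
\item[(iii)] For the generic skew-symmetric matrix and $r\ge2$, the minor $\Delta_{R,C}$ is an irreducible polynomial in the entries. It is not proportional to the Pfaffian of a principal submatrix.
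\end{enumerate}
\end{lm}

\begin{proof}
(i) By induction on $i$, the span $W$ of $i-1$ generic rows is nondegenerate. Its left orthogonal complement is a generic subspace of dimension $N-i+1\ge2$. As a function of the remaining row, $\Delta_{R,R}$ is a nonzero multiple of $a\A a^T$, where $a$ is the projection of that row to the complement along $W$. This quadratic form has rank $\min(\operatorname{rank}(\A+\A^T),N-i+1)$. So $\Delta_{R,R}\ne0$, and it is not a square if $\A+\A^T$ has rank at least two.

The connected group $GL_i$, acting on the rows indexed by $R$, multiplies $\Delta_{R,R}$ by $\det^2$. It therefore multiplies each irreducible factor by a positive power of $\det$. This gives the assertion about the factors, and shows that there are at most two of them. So $\Delta_{R,R}$ is squarefree unless it is a square.

(ii) Fix generic rows indexed by $J$. By Schur complements, $\Delta_{R,C}$ becomes a nonzero multiple of $\det(xy^T)$. Here $x,y$ are $r\times n$ matrices of independent linear forms in the other rows, and $n=N-|J|\ge2r$. By the same group argument, a nontrivial factorisation of $\det(xy^T)$ would have the form $f_1(x)f_2(y)$. Then $f_1$ could vanish only where $\operatorname{rank}x<r$, which has codimension at least two. So $\det(xy^T)$ is irreducible.

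In any factorisation of $\Delta_{R,C}$ into two factors, one factor therefore involves only the rows indexed by $J$. Setting the rows $C\setminus J$ equal to the rows $R\setminus J$ turns $\Delta_{R,C}$ into $\pm\Delta_{R,R}$, so by (i) that factor is constant. The same substitution shows that $\Delta_{R,C}$ can be nonzero when two of the rows it involves coincide. This gives the last assertion.

(iii) The minor is the determinant of a generic skew-symmetric block $\Omega_J$ bordered by $r$ rows and $r$ columns of independent variables. For fixed $\Omega_J$ of corank at most $r$ it is a nonzero polynomial in the border. For the same reason every variable of the $r\times r$ corner has a nonzero cofactor. The minor is linear and homogeneous in each border row and in each border column. Hence all the border variables belong to one irreducible factor. The complementary factor depends only on $\Omega_J$ and can vanish only where the corank is at least three. This locus has codimension greater than one, so that factor is constant. Finally, for distinct $p,p'\in R\setminus J$ the minor involves both indices but not the variable $a_{p,p'}$, so it is not a Pfaffian.
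\end{proof}

\begin{proof}[Proof of Theorem \ref{th:leaves}]
Write $\mathcal L=\mathcal L(\sigma,w,\kappa)$.

\emph{Step 1: the components are leaves.} The leaf through $\G\in\mathcal L$ lies in $\mathcal L$ by (\ref{UV}) and Lemma \ref{lm:local}(iii). By Lemmas \ref{lm:local}(ii) and \ref{lm:ham}(ii), the Zariski tangent space of $\mathcal L$ at $\G$ lies in $\mathcal S\cap\mathcal W=\mathcal H$, the tangent space of the leaf. So $\mathcal L$ is smooth and its leaves are open in it.

\emph{Step 2: the dimension.} Lemma \ref{lm:ham}(iv) gives $\widehat\Pi_k=\mathcal S+(\mathcal W\cap\Pi_k)$. Since the constant term of an element of $\Pi_k$ is arbitrary,
\begin{equation}\label{dimH}
\dim\mathcal H=\dim\Pi_k-\operatorname{codim}\mathcal O_{w,\kappa}-\dim\widehat\Pi_k/\mathcal S .
\end{equation}
Let $\mathcal M=\Mat_N(\C[z^{\pm1}])$ and $\mathcal Q=\mathcal M/(\mathcal M\G+\G\mathcal M)$. By averaging, $\widehat\Pi_k/\mathcal S$ is the fixed subspace of the involution $\iota:\delta\mapsto z^k\delta^*$ on $\mathcal Q$. Its dimension is $\frac12(\dim\mathcal Q+\tr\iota)$. The Smith form gives
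$$
\dim\mathcal Q=\sum_x\sum_{i,j}\min(e_i(x),e_j(x))=kN^2-\sum_x\sum_{i<j}(e_j(x)-e_i(x)).
$$
Only the points $\eps=\pm1$ contribute to the trace. In the normal form of Lemma \ref{lm:normal}, the part of $\mathcal Q$ at $\eps$ has the basis $t^aE_{i,j}$, $0\le a<\min(e_i(\eps),e_j(\eps))$, and $\iota(t^aE_{i,j})=\eps^k(-1)^at^aE_{j,i}$. The contribution is $\eps^k$ times the number of odd exponents. This is $\nu_\eps$ if $\eps^k=1$ and $\nu_\eps-N$ otherwise. Finally, $2\dim\Pi_k$ equals $(k+1)N^2$ for odd $k$ and $(k+1)N^2+N$ for even $k$. Substituting these values and (\ref{codim}) in (\ref{dimH}) gives (\ref{dim}).

\emph{Step 3: reduction to a question about squares.} Let $Y=\X(\sigma)$, which is irreducible by Theorem \ref{th:type}. Let $\mathcal N$ be the set of monomial matrices in $\mathcal O_{w,\kappa}$. By the Bruhat decomposition,
$$
\{(\G,u)\in Y\times\U:\ \A u^{-1}\in\U\mathcal N\}
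$$
is the product of $\mathcal L$ and the affine space $\U\cap\dot w^{-1}\U\dot w$. By uniqueness of the Gauss decomposition, the map $(\G,u)\mapsto u^{-T}\G u^{-1}$ identifies it with
$$
Y'=\{\G\in Y:\ \A\in\U^T\U\mathcal N\}.
$$
So we must count the irreducible components of $Y'$.

Let $\Delta_i$ be the $i$th leading principal minor of $\A\sum_jE_{j,w(j)}$, with $\Delta_0=1$. Up to sign it is $\Delta_{R,C}(\A)$ for $R=\{1,\dots,i\}$ and $C=w^{-1}R$. For $0<i<N$ we have $R=C$ exactly when $i$ is a break. Let $Y^\circ\subset Y$ be the open set where no $\Delta_i$ vanishes, and put $\chi_\gamma=\prod_{i\in\gamma}\Delta_i/\Delta_{i-1}$. Then $Y'$ is given in $Y^\circ$ by the equations $\chi_\gamma=\kappa_\gamma$. Note that $\prod\chi_\gamma=\prod\kappa_\gamma$ everywhere on $Y^\circ$.

Choose one index in each cycle. Let $T'$ be the torus of diagonal matrices of determinant one with entries $s_\gamma$ at these indices and $1$ elsewhere. Congruence by $s\in T'$ multiplies $\chi_\gamma$ by $s_\gamma^2$. Therefore
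$$
T'\times Y'\cong\{(s,\G)\in T'\times Y^\circ:\ s_\gamma^2=\chi_\gamma(\G)/\kappa_\gamma\ \text{for all }\gamma\}.
$$
The right-hand side is the \'etale cover of $Y^\circ$ obtained by adjoining $\sqrt{\chi_\gamma}$ for the cycles not containing $N$.

For $\Gamma\subset\{1,\dots,N-1\}$ let $\partial\Gamma$ be the set of $i$, $0<i<N$, such that exactly one of $i,i+1$ is in $\Gamma$. If $\Gamma$ is a union of cycles, the product of the corresponding $\chi_\gamma$ equals, up to a square,
$$
\Phi_\Gamma=\prod_{i\in\partial\Gamma}\Delta_i .
$$
So $\mathcal L$ is empty if $Y^\circ$ is empty. Otherwise, by Kummer theory, \emph{the number of components of $\mathcal L$ is the number of $w$-stable sets $\Gamma$ for which $\Phi_\Gamma$ is a square in $\C(Y)$}. Note that $\Gamma\mapsto\partial\Gamma$ permutes the subsets of $\{1,\dots,N-1\}$, and that $\Gamma$ is $w$-stable whenever $\partial\Gamma$ consists of breaks.

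\emph{Step 4: the case $\rho(\sigma)\ge1$.} Lemma \ref{lm:minors} shows that $Y^\circ\ne\emptyset$. Suppose that $\Phi_\Gamma$ is a square in $\C(Y)$. For generic $\G\in Y$, the polynomial $\Phi_\Gamma(g\A g^T)$ is then a square in $\C(SL_N)$. It is homogeneous of even degree, and the multiplication $\C^*\times SL_N\to GL_N$ is \'etale and surjective. So all its irreducible factors other than $\det g$ have even multiplicity.

If $i\in\partial\Gamma$ is not a break, then $\Delta_i$ is a simple factor, by Lemma \ref{lm:minors}(ii) and because different $\Delta_i$ have different degrees. Hence $\partial\Gamma$ consists of breaks. If $\rho(\sigma)\ge2$, a break in $\partial\Gamma$ also gives a simple factor, by Lemma \ref{lm:minors}(i). Then $\Gamma=\emptyset$, and there is exactly one leaf.

Let $\rho(\sigma)=1$, and write $\A=\Omega+S$ with $S=\eta\eta^T$. The leading principal minor of $\A$ of size $i$ is $\det\Omega_i+\eta_{(i)}^T\operatorname{adj}(\Omega_i)\eta_{(i)}$, where $\Omega_i$ and $\eta_{(i)}$ are the truncations to the first $i$ indices. For even $i$ this is $(\Pf\Omega_i)^2$. For odd $i$ we have $\operatorname{adj}\Omega_i=vv^T$ for a vector $v$ of signed Pfaffians, and the minor is $(\sum_jv_jS_{j,1})^2/a_{1,1}$. So modulo squares, an even break contributes $1$ to $\Phi_\Gamma$ and an odd break contributes $a_{1,1}$.

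If $N$ is odd, the case $i=N$ shows that $a_{1,1}$ is a square, and we get $2^{\br(w)}$ leaves. If $N$ is even, $a_{1,1}$ is not a square. Indeed, a square root evaluated at $g\G g^T$, $g\in SL_N$, would be $\pm(g\eta)_1$. This changes sign under $g\mapsto-g$, whereas $g\G g^T$ does not. So $\partial\Gamma$ must contain an even number of odd breaks, which gives the stated count.

\emph{Step 5: the case $\rho(\sigma)=0$.} Now $N$ is even, and $Y$ is identified with the set of skew-symmetric matrices $\A$ with a fixed nonzero Pfaffian. At an odd break $\Delta_i=0$, so that $\mathcal L$ is empty. Assume that all breaks are even. At a break, $\Delta_i$ is a square. For $r\ge2$, $\Delta_i$ is described by Lemma \ref{lm:minors}(iii). For $r=1$, Cayley's identity (see \cite{Kn}) expresses it through Pfaffians of principal submatrices:
$$
\Delta_i=\pm\Pf(R\cap C)\Pf(R\cup C)\quad(i\text{ odd}),\qquad \Delta_i=\pm\Pf(R)\Pf(C)\quad(i\text{ even}).
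$$
In particular $Y^\circ\ne\emptyset$.

Let $\Gamma$ be $w$-stable and let $\Phi_\Gamma$ be a square in $\C(Y)$. By homogeneity, as in Step 4, the polynomial $\Phi_\Gamma$ is a square times a power of $\Pf\A$. Since $\Gamma$ is $w$-stable, $\Phi_\Gamma$ has even degree in each index, so this power is even. Thus $\Phi_\Gamma$ is the square of a polynomial.

Lemma \ref{lm:minors}(iii) now excludes from $\partial\Gamma$ all $i$ with $r\ge2$. If $i$ were the largest odd element of $\partial\Gamma$, then $\Phi_\Gamma$ would have an odd number of Pfaffian factors of size $i+1$. This is impossible, as Pfaffians are irreducible. An even $i\in\partial\Gamma$ with $r=1$ would then give the simple factor $\Pf(R)$. So $\partial\Gamma$ consists of breaks, and there are $2^{\br(w)}$ leaves.
\end{proof}

\begin{remark}
For $k=1$, $N=3$ and unitriangular $\A$, the level sets of $d$ are the surfaces $x^2+y^2+z^2-xyz=\mathrm{const}$ in the three off-diagonal entries. There is one special type. Its $2^{\br(1)}=4$ leaves are the four nodes of the Cayley cubic.
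\end{remark}

Combining the two classifications gives the partition of the whole of $\X$ into symplectic cores in the sense of \cite{BG}. These take the place of leaves in infinite dimension.

\begin{cor}
Two points $\G,\G'\in\X$ belong to exactly the same Poisson reductions if and only if one of the following holds:
\begin{enumerate}
\item both have infinite level, and they have the same $w$, $\kappa$ and determinant;
\item $\G=fP$ and $\G'=fP'$, where $f\in1+z\C[[z]]$ and $P,P'$ lie in one leaf of some $\X_k$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{th:leaves} the leaves of $\X_k$ are irreducible and locally closed. So the smallest reduction containing $fP$ is $f$ times the closure of the leaf of $P$, and it lies in $f\X_k$. For a point of infinite level it is the closure of the locally closed set (\ref{levelset}). It remains to note that disjoint nonempty locally closed sets have different closures.
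\end{proof}

\section{Central elements and braid-group transformations}

We now return to the setting of \cite{CM}. Let $N=m_1+\dots+m_n$. Let $\mathcal B\subset\X$ be the reduction on which $\A$ is b.u.t.\ with diagonal blocks $\A_{I,I}$ of size $m_I$ and determinant one.

\begin{theorem}\label{th:centre}
The field of rational central elements on $\mathcal B$ is freely generated by the $b_j^{(I)}$, $1\le j\le[\frac{m_I-1}2]$, $1\le I\le n$, and the $c_r$, $r\ge1$.

On $\mathcal B\cap\X_k$ it is freely generated by the same $b_j^{(I)}$ and by $c_1,\dots,c_{[kN/2]}$, except that $c_{kN/2}$ must be replaced by $\Pf\G(-1)$ when $k$ is odd and $N$ is even. The maximal dimension of a leaf of $\mathcal B\cap\X_k$ is
$$
\sum_{I=1}^n\Bigl[\frac{m_I^2}2\Bigr]+k\binom N2-s\Bigl[\frac N2\Bigr],\qquad s=\begin{cases}1&\text{for $k$ odd,}\\0&\text{for $k$ even.}\end{cases}
$$
\end{theorem}

\begin{proof}
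Both varieties are irreducible. On a dense open subset of each, $w$ is the permutation reversing every block. Number the entries $n_j$ of Notation \ref{bruhat} within a block. Then $b_j^{(I)}=\pm n_{j+1}\cdots n_{m_I-j}$ and $b_0^{(I)}=\det\A_{I,I}$. So the $b_j^{(I)}$, $0\le j\le[\frac{m_I-1}2]$, are related to the $\kappa_\gamma$ by an invertible monomial change of variables. The first claim is now Theorem \ref{th:red}(a) for the ideal $\mathfrak p$ generated by the elements $b_0^{(I)}-1$.

At level $k$, give generic values to the listed functions. They determine the palindromic polynomial $d$ with $d(0)=1$; in the Pfaffian case we use $d(-1)=(\Pf\G(-1))^2$. The roots of $d$ are simple, so $d$ determines the exponents. We have $\nu_1=0$ and $\nu_{-1}=2s[N/2]$. The only Pfaffian that can be defined is $p_{-1}=\Pf\G(-1)$, for odd $k$ and even $N$.

The resulting type is admissible. It is not special, because the determinant of (\ref{special}) has a multiple root. By Theorem \ref{th:leaves}, the generic joint level set of our functions in $\mathcal B\cap\X_k\cap\X^w$ is nonempty and is a single leaf. Hence the functions are central and algebraically independent. Any central element is constant on their generic level sets, and so is a rational function of them. The dimension follows from (\ref{dim}), since $\binom m2+[\frac m2]=[\frac{m^2}2]$.
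\end{proof}

For $k=1$ and equal blocks, this dimension agrees with the one in \cite{CM}.

\begin{remark}
For equal blocks, the braid $\beta_{I,I+1}$ of \cite[\S5]{CM} acts on $\G$ by congruence with a $z$-independent matrix of determinant one, and it exchanges $\A_{I,I}$ with $\A_{I+1,I+1}$. The invariants $(w,\kappa)$ of a b.u.t.\ matrix are those of its diagonal blocks taken in order. So the braid group acts on the sets $\mathcal L(\sigma,w,\kappa)\subset\mathcal B$ by fixing $\sigma$ and permuting the invariants of the blocks. In particular, at every finite level the pure braid group preserves each leaf of non-special type.
\end{remark}

\end{document}
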